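\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title{Special K\"ahler structures, developing maps\\ and square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haydys and Xu proved that a singular hyperbolic metric and a meromorphic cubic
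differential on a Riemann surface determine a unique special K\"ahler structure,
and they identified its singularities. We give a short, self-contained proof of
this theorem. The structure is obtained by extracting one square root, and the
asymptotics of both the metric and the connection are read off from one exact
formula. No elliptic equations or estimates are used.
\end{abstract}

\section{Introduction}

We begin with the structures in question, restricted to complex dimension one.

\begin{defn}[\cite{Freed}]
Let $\Sigma$ be a Riemann surface with complex structure $I$. A conformal metric
$g$ and a connection $\nabla$ on $T\Sigma$ form an \emph{(affine) special
K\"ahler structure} if $\nabla$ is flat and torsion-free, the area form of $g$ is
$\nabla$-parallel, and all vector fields $X,Y$ satisfy
\begin{equation}\label{Eq_Special}
(\nabla_XI)Y=(\nabla_YI)X.
\end{equation}
\end{defn}

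This geometry comes from $\mathcal N=2$ supersymmetry and is carried by the bases
of algebraic integrable systems~\cite{Freed}. By a theorem of Lu~\cite{Lu} only
flat examples can be complete, so one is led to admit singularities. Isolated
singularities on Riemann surfaces were analysed by Haydys~\cite{Haydys} and by
Callies and Haydys~\cite{CH}.

Near each point a special K\"ahler structure has conjugate special coordinates
$Z,W$, which we recall in Section~\ref{Sect_Prelim}. The \emph{period map}
$\tau=dW/dZ$ has values in the upper half-plane $\cH$.

\begin{defn}[\cite{Freed,HX}]
The \emph{associated hyperbolic metric} and the \emph{associated cubic form} of
$(g,\nabla)$ are
\[
\tilde g=\frac{|d\tau|^2}{(\Im\tau)^2}
\qquad\text{and}\qquad
\Xi=\frac14\,\frac{d\tau}{dZ}\,dZ^3 .
\]
\end{defn}

By a hyperbolic metric we mean a conformal metric of curvature $-1$. In a
holomorphic coordinate $z=x+iy=re^{i\theta}$ centred at a point $p$ we always
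write
\[
g=w\,|dz|^2,\qquad \tilde g=\lambda^2|dz|^2,\qquad \Xi=\Xi_0\,dz^3,
\qquad \rho=\log r,
\]
and $\omega_\nabla$ stands for the connection form in the frame
$(\partial_x,\partial_y)$. The letter $C$ denotes positive constants. The point
$p$ is a \emph{conical singularity of order} $\alpha>-1$ of $\tilde g$ if
$\lambda=r^\alpha(C+o(1))$, and a \emph{cusp} if $\lambda=(C+o(1))/(r|\rho|)$.
Given a divisor $D=\sum\alpha_jp_j$ with closed discrete support and real
coefficients $\alpha_j\ge-1$, the metric $\tilde g$ \emph{represents} $D$ if it
is smooth off $\supp D$, has a cusp at $p_j$ when $\alpha_j=-1$, and has a
conical singularity of order $\alpha_j$ there otherwise.

The singularities of $(g,\nabla)$ are compared with two families of models
from~\cite{CH}. The first consists of the flat cones, with $\beta\in\R$:
\begin{equation}\label{Eq_Cone}
w^c_\beta=r^\beta,\qquad
\omega^c_\beta=\frac\beta2
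\begin{pmatrix}d\rho&-d\theta\\ d\theta&d\rho\end{pmatrix}.
\end{equation}
The second depends on $k\in\Z$ and $b\in\C\setminus\{0\}$. With
$E_1+iE_2=\frac b{|b|}e^{ik\theta}$, it reads
\begin{equation}\label{Eq_Log}
\begin{aligned}
w_k&=-|b|\,r^k\rho,\\
\omega_k&=\frac{k+\rho^{-1}}2
\begin{pmatrix}d\rho&-d\theta\\ d\theta&d\rho\end{pmatrix}
+\begin{pmatrix}-E_1&E_2\\ E_2&E_1\end{pmatrix}\frac{d\rho}{2\rho}
+\begin{pmatrix}E_2&E_1\\ E_1&-E_2\end{pmatrix}\frac{d\theta}{2\rho}.
\end{aligned}
\end{equation}

\begin{defn}[{\cite[Thm.\,5, Def.\,6]{CH}}]\label{Defn_Sing}
The point $p$ is a \emph{conical singularity of order $\frac12\beta$} of
$(g,\nabla)$ if, for some $\varepsilon>0$,
\[
w=w^c_\beta\,(C+o(1)),\qquad
\omega_\nabla=\omega^c_\beta+o(r^\varepsilon)\,d\rho+o(1)\,d\theta .
\]
It is a \emph{logarithmic singularity of order $\frac12k$} if, for some $b$,
\[
w=w_k\,(1+o(1)),\qquad
\omega_\nabla=\omega_k+o(\rho^{-1})\,d\rho+o(\rho^{-1})\,d\theta .
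\]
\end{defn}

Our purpose is to reprove the main theorem of Haydys and Xu.

\begin{thm}[\cite{HX}]\label{Thm_Main}
On a Riemann surface $\Sigma$, compact or not, consider a meromorphic cubic
differential $\Xi\not\equiv0$ and a hyperbolic metric $\tilde g$ that represents
a divisor $D$. Exactly one special K\"ahler structure $(g,\nabla)$ has
$\tilde g$ as its associated hyperbolic metric and $\Xi$ as its associated cubic
form. It is smooth on
$\Sigma_0=\Sigma\setminus\bigl(\supp(\Xi)\cup\supp D\bigr)$. At a point
$p\notin\Sigma_0$, with $n=\ord_p\Xi$, it has
\begin{enumerate}[(i),topsep=3pt,itemsep=1pt]
\item a logarithmic singularity of order $\frac12(n+1)$, if $p$ is a cusp of
$\tilde g$;
\item a conical singularity of order $\frac12(n-\alpha)$, if $p$ is a conical
singularity of $\tilde g$ of order~$\alpha$;
\item a conical singularity of order $\frac12n$, if $p\notin\supp D$.
\end{enumerate}
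\end{thm}

The construction fits in one line. Take a local isometry $\tau$ from $\tilde g$
to $\cH$ and put
\begin{equation}\label{Eq_Idea}
dZ=\sqrt{4\,\Xi/d\tau},\qquad dW=\tau\,dZ .
\end{equation}
The choices of $\tau$ and of the sign together amount to the action of
$\SL(2,\R)$ on $(dZ,dW)$, which does not affect the special K\"ahler structure.

The proof in~\cite{HX} starts from the description of special K\"ahler structures
on plane domains by a nonlinear elliptic system~\cite{Haydys,CHsurvey}, as does
the recent work~\cite{SWX}. Two unknowns of this system are recovered from a
primitive and the residues of $\Xi$, the remaining equation is turned into
Liouville's equation, and the result is shown to be independent of the
coordinate. Formula~\eqref{Eq_Idea} replaces all these steps. The asymptotics of
$\nabla$ required in Definition~\ref{Defn_Sing} are supplied in~\cite{HX}
by~\cite[Thm.\,5]{CH}, which in turn rests on Nitsche's derivative estimates for
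singular solutions of Liouville's equation~\cite{Nitsche}. Here they follow by
differentiating the exact formula~\eqref{Eq_ExactW}. We use only elementary
complex analysis and two textbook facts of geometry: a flat connection has local
parallel frames, and a surface of curvature $-1$ is locally isometric to $\cH$.

What we contribute is this route to the theorem. Its ingredients have the
following sources, and all those that we need are proved below.
Lemmas~\ref{Lem_Pairs} and~\ref{Lem_Connection} are one-dimensional versions of
results of Freed~\cite[Sect.\,1]{Freed}; the language of special pairs is that of
Ouyang~\cite[Sect.\,2.1]{Ouyang}. Haydys and Xu themselves note that the period
map is a developing map, and they use the identity $4\,\Xi=dZ^2\,d\tau$ to
compute $\tilde g$ for a given structure. Recovering two functions from their
ratio and their Wronskian, as in~\eqref{Eq_Idea}, is a classical device for
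second order linear differential equations; for its appearance in
Seiberg--Witten theory compare~\cite{Matone} and~\cite[(6.5)]{Schwarzian}.
The normal form in Lemma~\ref{Lem_NormalForm} is due to Feng, Shi and
Xu~\cite{FSX}, who build on Yamada~\cite{Yamada}, and our proof of it is a
shortened form of their monodromy argument. Related local models for special
pairs with integral monodromy appear in~\cite{SZ,Ouyang}.

Section~\ref{Sect_Prelim} describes special K\"ahler structures by pairs of
holomorphic $1$-forms. Existence and uniqueness are proved in
Section~\ref{Sect_Developing}, and statements (i)--(iii) in
Section~\ref{Sect_Sing}.

\section{Preliminaries}\label{Sect_Prelim}

A \emph{special pair} on a connected open set is a pair $(\varphi,\psi)$ of
nowhere vanishing holomorphic $1$-forms whose ratio $\tau=\psi/\varphi$ has
values in $\cH$. Since
\begin{equation}\label{Eq_Area}
\Re\psi\wedge\Re\varphi=(\Im\tau)\,\Re\varphi\wedge\Im\varphi,
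\end{equation}
the real parts of a special pair form a coframe. So we can define $g$ and
$\nabla$ by
\begin{equation}\label{Eq_PairStructure}
g=(\Im\tau)\,|\varphi|^2,\qquad \nabla\Re\varphi=\nabla\Re\psi=0,
\end{equation}
and \eqref{Eq_Area} is the area form of $g$.

\begin{lem}\label{Lem_Pairs}
A pair $(g,\nabla)$ is special K\"ahler if and only if it is locally of the
form~\eqref{Eq_PairStructure}. Two special pairs define the same structure if
and only if they differ by a constant matrix in $\SL(2,\R)$.
\end{lem}

\begin{proof}
A connection is flat exactly when it has local parallel coframes. If $\eta$ is a
parallel real $1$-form and $T$ is the torsion, then
\begin{align*}
d\eta(X,Y)&=\eta\bigl(T(X,Y)\bigr),\\
d(\eta\circ I)(X,Y)&=\eta\bigl((\nabla_XI)Y-(\nabla_YI)X+I\,T(X,Y)\bigr).
\end{align*}
Hence a flat connection is torsion-free and satisfies~\eqref{Eq_Special} if and
only if $\eta-i\,\eta\circ I$ is closed for both members $\eta$ of a parallel
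coframe. This is the $(1,0)$-form with real part $\eta$, and it is closed if and
only if it is holomorphic. The area form is parallel if and only if it is a
constant multiple of the wedge product of the coframe, and the constant can be
absorbed into the coframe.

Thus $(g,\nabla)$ is special K\"ahler if and only if it has local parallel
coframes $(\Re\varphi,\Re\psi)$ with $\varphi,\psi$ holomorphic and
$\Re\psi\wedge\Re\varphi$ equal to the area form. By~\eqref{Eq_Area} this is the
first claim. The second holds because two coframes define the same connection and
the same area form exactly when they differ by a constant matrix of determinant
one.
\end{proof}

Conjugate special coordinates are, by definition, local primitives of a special
pair: $dZ=\varphi$ and $dW=\psi$. Writing $\varphi=f_1\,dz$ and $\psi=f_2\,dz$,
we therefore have
\begin{equation}\label{Eq_Wronskian}
w=\Im(\bar f_1f_2),\qquad
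4\,\Xi=\varphi^2\,d\tau=(f_1f_2'-f_2f_1')\,dz^3 .
\end{equation}
The action of $\SL(2,\R)$ on the column $(\psi,\varphi)^t$ preserves this
Wronskian and induces the M\"obius action on $\tau$. In particular $\Xi$ and
$\tilde g$ depend only on $(g,\nabla)$.

\begin{lem}\label{Lem_Connection}
For every special K\"ahler structure,
\[
\nabla\partial_z=dz\otimes\Bigl((\partial_z\log w)\,\partial_z
+\frac{2i\,\Xi_0}{w}\,\partial_{\bar z}\Bigr).
\]
\end{lem}

\begin{proof}
Write $\nabla\partial_z=A\otimes\partial_z+B\otimes\partial_{\bar z}$ with
complex $1$-forms $A,B$. Evaluating the parallel forms
$f_j\,dz+\bar f_j\,d\bar z$ on $\partial_z$ and differentiating, we get
$df_j=f_jA+\bar f_jB$ for $j=1,2$. This linear system has determinant $-2iw$, so
Cramer's rule and~\eqref{Eq_Wronskian} give
\[
A=\frac{\bar f_2\,df_1-\bar f_1\,df_2}{-2iw}=\frac{\partial_zw}{w}\,dz,\qquad
B=\frac{f_1\,df_2-f_2\,df_1}{-2iw}=\frac{2i\,\Xi_0}{w}\,dz.\qedhere
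\]
\end{proof}

\section{Special K\"ahler structures and developing maps}\label{Sect_Developing}

Every point of a hyperbolic surface has a neighbourhood with an
orientation-preserving isometry $\tau$ onto an open subset of $\cH$, as one sees
in geodesic polar coordinates. Such a local isometry is called a
\emph{developing map}. It is holomorphic and $d\tau$ has no zeros. On a connected
set it is unique up to $\PSL(2,\R)$, and hence it continues analytically along
every path.

The following statement contains the existence and uniqueness in
Theorem~\ref{Thm_Main}. As in the more precise version given in~\cite{HX}, nothing
is assumed about the behaviour of $\tilde g$ and $\Xi$ at the ends of the surface.

\begin{thm}\label{Thm_Smooth}
Let $\tilde g$ be a smooth hyperbolic metric and $\Xi$ a holomorphic cubic form
without zeros on a Riemann surface $\Sigma_0$. Then $\tilde g$ and $\Xi$ are
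associated with exactly one special K\"ahler structure on $\Sigma_0$. Its metric
is given by
\begin{equation}\label{Eq_Metric}
w=4\,|\Xi_0|/\lambda .
\end{equation}
\end{thm}

\begin{proof}
On a small disc choose a developing map $\tau$. The quadratic differential
$4\,\Xi/d\tau$ is holomorphic and has no zeros, so it is the square of a
holomorphic $1$-form $\varphi$. Then $(\varphi,\tau\varphi)$ is a special pair.
The structure it defines has period map $\tau$ and cubic form
$\frac14\varphi^2d\tau=\Xi$, as required, and
$w=4\,|\Xi_0|\Im\tau/|\tau'|=4\,|\Xi_0|/\lambda$.

Suppose that, near some point of the disc, a special pair
$(\hat\varphi,\hat\psi)$ also yields $\tilde g$ and $\Xi$. Its ratio is a
developing map of $\tilde g$, so after acting by $\SL(2,\R)$ we may assume that
this ratio is $\tau$. Then $\hat\varphi^2=4\,\Xi/d\tau=\varphi^2$, whence
$(\hat\varphi,\hat\psi)=\pm(\varphi,\tau\varphi)$. By Lemma~\ref{Lem_Pairs} this
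proves uniqueness on every open set. In particular the structures constructed on
the discs agree on overlaps and define a structure on $\Sigma_0$.
\end{proof}

\section{Behaviour near the singular points}\label{Sect_Sing}

Cones and cusps can be handled together by means of the following positive
functions of $s<0$:
\[
\sigma_0(s)=-s,\qquad \sigma_a(s)=\frac{e^{-as}-e^{as}}{2a}\quad(a>0).
\]

\begin{lem}\label{Lem_NormalForm}
Let $\lambda^2|dz|^2$ be a hyperbolic metric on a punctured disc such that
$r\lambda\to0$ as $r\to0$. Then there are a number $a\ge0$ and a holomorphic
coordinate $t=t(z)$ centred at the origin such that, near the origin,
\begin{equation}\label{Eq_NormalForm}
\lambda=\frac{|t'/t|}{\sigma_a(\log|t|)} .
\end{equation}
\end{lem}

\begin{proof}
Continue a developing map $\tau$ over the punctured disc. One positive turn about
the origin changes $\tau$ into $M\tau$ for some $M\in\PSL(2,\R)$. Changing $\tau$,
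we may conjugate $M$ at will.

Suppose that $M$ fixes no point of $\cH$. Then it fixes a boundary point, which we
take to be $\infty$, so $M\tau=\kappa\tau+c$ with $\kappa>0$ and $c\in\R$.
Integrating $|d\log\Im\tau|\le\lambda\,|dz|$ over the circle of radius $r$ gives
$|\log\kappa|\le\int_0^{2\pi}r\lambda\,d\theta\to0$. Hence $\kappa=1$ and
$c\ne0$, and after rescaling $\tau$ we have $c=\pm2\pi$. The function
$t=e^{i\tau}$ is single-valued and bounded, so it extends holomorphically to the
origin. Its order there is $\frac1{2\pi i}\oint dt/t=\pm1$, and therefore $1$.
Since $\Im\tau=-\log|t|$ and $|\tau'|=|t'/t|$, we obtain~\eqref{Eq_NormalForm}
with $a=0$.

Suppose that $M$ fixes a point of $\cH$. In the unit disc model centred at this
point, the developing map becomes a function $F$ with $|F|<1$ and
$\lambda=2|F'|/(1-|F|^2)$. One turn multiplies $F$ by $e^{-2\pi i\gamma}$ for
some $\gamma\in[0,1)$. So $z^\gamma F$ is single-valued and bounded, and
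consequently $F=z^ah$ with $h$ holomorphic at the origin and $h(0)\neq0$. As $F$
is bounded, $a\ge0$. If $a=0$, then $F$ is holomorphic at the origin and
$|F(0)|<1$ by the maximum principle, so an automorphism of the unit disc makes
$F(0)=0$. Thus we may assume $a>0$. Then $F=t^a$ for the coordinate
$t=zh^{1/a}$, which gives~\eqref{Eq_NormalForm}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm_Main}}]
By Theorem~\ref{Thm_Smooth} only (i)--(iii) remain. Let $z$ be any holomorphic
coordinate centred at $p$, and put
\[
P=2z\,\partial_z\log w,\qquad Q=4iz\,\Xi_0/w .
\]
Lemma~\ref{Lem_Connection} says that
$2\,\nabla\partial_z=(d\rho+i\,d\theta)\otimes(P\,\partial_z+Q\,\partial_{\bar z})$.
In the real frame this is
\[
2\,\omega_\nabla=
\begin{pmatrix}\Re(P+Q)&-\Im(P+Q)\\ \Im(P-Q)&\Re(P-Q)\end{pmatrix}d\rho
+\begin{pmatrix}-\Im(P+Q)&-\Re(P+Q)\\ \Re(P-Q)&-\Im(P-Q)\end{pmatrix}d\theta .
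\]
The model connections~\eqref{Eq_Cone} and~\eqref{Eq_Log} are obtained from the same
expression by taking, respectively,
\begin{equation}\label{Eq_ModelsPQ}
(P,Q)=(\beta,0)\qquad\text{and}\qquad
(P,Q)=\Bigl(k+\frac1\rho,\ -\frac b{|b|}\frac{e^{ik\theta}}\rho\Bigr).
\end{equation}
So it suffices to compute $w$, $P$ and $Q$.

In all three cases $r\lambda\to0$, and Lemma~\ref{Lem_NormalForm} applies.
By~\eqref{Eq_NormalForm} we have $\lambda\sim1/(r|\rho|)$ if $a=0$ and
$\lambda\sim Cr^{a-1}$ if $a>0$. Hence $a=0$ in case (i), and $a=\alpha+1$ in
cases (ii) and (iii), where $\alpha=0$ in the latter. Put $k=n+1$ and define
$\mu,\nu$ by
\[
4i\,\Xi_0\,t/t'=z^k\mu,\qquad \nu=z\,t'/t .
\]
Both are holomorphic at the origin, with $b:=\mu(0)\ne0$ and $\nu(0)=1$. Let
$s=\log|t|=\rho+O(1)$. Then~\eqref{Eq_Metric} and~\eqref{Eq_NormalForm} give
\begin{equation}\label{Eq_ExactW}
w=r^k\,|\mu|\,\sigma_a(s),
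\end{equation}
and therefore
\[
P=k+\frac{z\mu'}\mu+\nu\,\frac{\sigma_a'(s)}{\sigma_a(s)},\qquad
Q=\nu\,\frac\mu{|\mu|}\,\frac{e^{ik\theta}}{\sigma_a(s)} .
\]

If $a=0$, then $\sigma_a(s)=-s$ and $1/s=1/\rho+O(\rho^{-2})$. Thus
\[
w=-|b|\,r^k\rho\,(1+o(1)),\qquad P=k+\frac1\rho+O(\rho^{-2}),\qquad
Q=-\frac b{|b|}\frac{e^{ik\theta}}\rho+O(\rho^{-2}).
\]
In view of~\eqref{Eq_ModelsPQ}, this proves (i).

If $a>0$, then $\sigma_a(s)=r^{-a}(C+o(1))$ and
$\sigma_a'(s)/\sigma_a(s)=-a+O(r^{2a})$. With $\beta=k-a=n-\alpha$ we get
\[
w=r^\beta(C+o(1)),\qquad P=\beta+O(r+r^{2a}),\qquad Q=O(r^a).
\]
This proves (ii) and (iii), with any $0<\varepsilon<\min(1,a)$ in
Definition~\ref{Defn_Sing}.
\end{proof}

\begin{rem}
If $\alpha=n$ in case (ii), then $(g,\nabla)$ extends smoothly across $p$. Indeed,
$a=n+1$ is then a positive integer, so $F=t^a$ and $\tau$ are holomorphic at $p$,
and $d\tau$ vanishes there to the same order as $\Xi$. Hence~\eqref{Eq_Idea}
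defines a special pair on a full neighbourhood of $p$.
\end{rem}

\end{document}
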